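\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[margin = 2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\s}{{\mathfrak S}}

\title{A short proof of the formula for tanglegrams and tangled chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tanglegram is a pair of rooted binary trees with a matching between their leaves. Billey, Konvalinka and Matsen expressed the number of tanglegrams of size $n$ as a sum of products over the binary partitions of $n$. We prove their formula by a short induction that considers only how the leaves of a tree are divided at the root. The proof needs no polynomial identity, no generating functions, and no pruning or grafting of trees. It also gives their formulas for tangled chains and for unlabeled binary trees.
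\end{abstract}

\maketitle

\section{Introduction}

A tanglegram consists of a left and a right rooted binary tree together with a bijection between their leaves, considered up to isomorphism. Its \emph{size} is the number of leaves in either tree. Biologists use tanglegrams to compare two evolutionary histories, such as those of hosts and their parasites, and computer scientists study how to draw them with few crossings. See \cite{BKM,MBKK} for these applications.

In this paper, we give a short proof of the following theorem of Billey, Konvalinka and Matsen. The notation is explained in Section~\ref{sec:background}.

\begin{theorem}[{\cite[Theorem 1]{BKM}}]\label{thm:main}
For every $n\geq 1$, there are exactly
$$t_n=\sum_\lambda \frac{1}{z_\lambda}\prod_{i=2}^{\ell(\lambda)}\bigl(2(\lambda_i+\cdots+\lambda_{\ell(\lambda)})-1\bigr)^2$$
tanglegrams of size $n$. Here $\lambda$ runs through the binary partitions of $n$.
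\end{theorem}

\begin{example}
For $n=5$, the partitions $(4,1)$, $(2,2,1)$, $(2,1,1,1)$ and $(1,1,1,1,1)$ give
$$t_5=\frac{1^2}{4}+\frac{5^2}{8}+\frac{15^2}{12}+\frac{105^2}{120}=114.$$
\end{example}

More generally, a \emph{tangled chain} of length $k$ has $k$ trees in a row, with the leaves of each matched to the leaves of the next. Our proof covers all lengths, including the case $k=1$ of unlabeled binary trees.

\begin{theorem}[{\cite[Theorems 2 and 3]{BKM}}]\label{thm:chains}
For all $k,n\geq 1$, there are exactly
$$\sum_\lambda \frac{1}{z_\lambda}\prod_{i=2}^{\ell(\lambda)}\bigl(2(\lambda_i+\cdots+\lambda_{\ell(\lambda)})-1\bigr)^k$$
tangled chains of length $k$ and size $n$. Here $\lambda$ runs through the binary partitions of $n$.
\end{theorem}

The difficulty in both theorems is to count the leaf-labeled trees fixed by a given permutation. We know of three earlier ways to do this. Billey, Konvalinka and Matsen \cite{BKM} decompose a tree at its root and check the resulting recurrence by means of a multivariate polynomial identity. Gessel \cite{Gessel} writes the same decomposition as a plethystic equation for a cycle index series, which he solves with the binomial theorem. Fusy \cite{Fusy} uses the decomposition for permutations with one cycle. He then handles the other permutations by a bijection that removes the leaves of a longest cycle from the tree, extending a method of R\'emy \cite{Remy}. A bijection of the same kind for involutions appears in \cite[Lemma 4.1]{Zhang}.

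Thus each of these proofs combines the root decomposition with a second tool. We show that the root decomposition is enough. The reduction by Burnside's lemma is taken from \cite{Fusy,Gessel}, and the idea of removing a longest cycle is taken from \cite{Fusy}. Our contribution is the proof of Lemma~\ref{lemma}(c): when a longest cycle is added, every term of the root recurrence is multiplied by the same number, and one new term appears.

Section~\ref{sec:background} contains the definitions and Section~\ref{sec:proof} the whole proof. In Section~\ref{sec:remarks}, we compare the argument with the earlier ones.

\section{Background}\label{sec:background}

We write a partition as $\lambda=(\lambda_1\geq\cdots\geq\lambda_{\ell(\lambda)})$ and call it \emph{binary} if each part is one of $1,2,4,8,\ldots$. If $\lambda$ is a partition of $n$ with $m_j$ parts equal to $j$, put $z_\lambda=\prod_j j^{m_j}m_j!$. The symmetric group $\s_n$ has $n!/z_\lambda$ elements of cycle type $\lambda$ \cite[Proposition 1.3.2]{EC1}.

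A permutation is \emph{binary} if its cycle type is binary, or equivalently if its order is a power of $2$. Fixed points count as cycles, and we identify a cycle with the set of its elements. Taking alternate elements divides a cycle of $\sigma$ of even length into two \emph{halves}, each of which is a cycle of $\sigma^2$.

Let $X$ be a finite nonempty set. If $|X|=1$, the only \emph{tree on $X$} is a single leaf, labeled by the element of $X$. If $|X|\geq 2$, a tree on $X$ is an unordered pair $\{T_1,T_2\}$ of trees on two nonempty complementary subsets of $X$. We call $T_1$ and $T_2$ its \emph{branches}. These are the usual rooted binary trees with labeled leaves and unordered children. A permutation $\sigma$ of $X$ acts on them by relabeling the leaves, and we write $r(\sigma)$ for the number of trees on $X$ fixed by $\sigma$.

Two tanglegrams are the same if there are isomorphisms between their left trees and between their right trees that carry one matching to the other. If we number the matched pairs of leaves by $[n]=\{1,\ldots,n\}$, a tanglegram becomes an ordered pair of trees on $[n]$. Two such pairs describe the same tanglegram exactly when they differ by a renumbering. So the tanglegrams of size $n$ are the orbits of $\s_n$ on ordered pairs of trees on $[n]$. In the same way, the tangled chains of length $k$ and size $n$ are the orbits of $\s_n$ on $k$-tuples of trees on $[n]$.

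Finally, we recall Burnside's lemma \cite[Lemma 7.24.5]{EC2}: when a finite group acts on a finite set, the number of orbits is the average number of fixed points of a group element.

\section{Proof of the main theorems}\label{sec:proof}

A permutation fixes an ordered pair of trees exactly when it fixes both trees, so Burnside's lemma gives
$$t_n=\frac1{n!}\sum_{\sigma\in\s_n}r(\sigma)^2.$$
Grouping the permutations by cycle type, we see that Theorem~\ref{thm:main} follows from the next proposition, which is a restatement of \cite[Proposition 4]{BKM}.

\begin{prop}\label{prop}
Let $\sigma$ have cycle type $\lambda$. If $\lambda$ is binary, then
$$r(\sigma)=\prod_{i=2}^{\ell(\lambda)}\bigl(2(\lambda_i+\cdots+\lambda_{\ell(\lambda)})-1\bigr).$$
Otherwise $r(\sigma)=0$.
\end{prop}

To prove it, we sort the fixed trees by the leaf sets of their branches. A \emph{split} of a permutation $\sigma$ of $X$ is an unordered pair $\{A,B\}$ of nonempty complementary subsets of $X$ that is either \emph{kept} ($\sigma A=A$) or \emph{swapped} ($\sigma A=B$). Its \emph{weight} $w_\sigma(A,B)$ is the number of trees fixed by $\sigma$ whose branches have leaf sets $A$ and $B$.

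Now $\sigma$ fixes $\{T_1,T_2\}$ exactly when it fixes both branches or exchanges them, and exchanging them means that $\sigma^2T_1=T_1$ and $T_2=\sigma T_1$. Hence, for $|X|\geq2$,
\begin{equation}\label{eq:root}
r(\sigma)=\sum_{\{A,B\}}w_\sigma(A,B),
\qquad
w_\sigma(A,B)=
\begin{cases}
r(\sigma|_A)\,r(\sigma|_B) & \text{if $\{A,B\}$ is kept},\\
r(\sigma^2|_A) & \text{if $\{A,B\}$ is swapped},
\end{cases}
\end{equation}
where the sum is over the splits of $\sigma$. Either side of a split may play the role of $A$.

\begin{lemma}\label{lemma}
Let $\sigma$ be a permutation of a finite nonempty set $X$.
\begin{itemize}
\item[(a)] If $\sigma$ fixes a tree, then $\sigma$ is binary.
\item[(b)] If $\sigma$ is binary and has one cycle, then $r(\sigma)=1$.
\item[(c)] If $\sigma$ is binary, $C$ is a longest cycle of $\sigma$, and $Y=X\setminus C$ is nonempty, then
$$r(\sigma)=(2|Y|-1)\,r(\sigma|_Y).$$
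\end{itemize}
\end{lemma}

\begin{example}
Let $\sigma=(1\,2)(3\,4\,5\,6)(a\,b\,c\,d)$ and $C=\{a,b,c,d\}$. The permutation $\sigma|_Y$ has three splits, each of weight $1$. Each extends to two splits of $\sigma$, according to which side receives $a$.
$$
\begin{array}{c@{\qquad}cc@{\qquad}cc}
\text{split of }\sigma|_Y & \text{first extension} & \text{weight} & \text{second extension} & \text{weight}\\ \hline
12\mid 3456 & 12abcd\mid 3456 & 3 & 12\mid 3456abcd & 7\\
135\mid 246 & 135ac\mid 246bd & 5 & 135bd\mid 246ac & 5\\
146\mid 235 & 146ac\mid 235bd & 5 & 146bd\mid 235ac & 5
\end{array}
$$
In every row the two weights add up to $2|Y|-2=10$. The only other split of $\sigma$ is $123456\mid abcd$, of weight $r(\sigma|_Y)=3$. So $r(\sigma)=10\cdot3+3=11\cdot 3$.
\end{example}

\begin{proof}[Proof of Lemma~\ref{lemma}]
We use induction on $|X|$. The case $|X|=1$ is trivial, so let $|X|\geq2$.

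(a) If $\sigma$ fixes a tree, then $\sigma^2$ fixes both branches. By induction $\sigma^2$ is binary, and hence so is $\sigma$.

(b) The only split consists of the two halves of the cycle. It has weight $1$ by \eqref{eq:root} and induction.

(c) Put $\tau=\sigma|_Y$. The split $\{C,Y\}$ has weight $r(\tau)$ by (b). In every other split of $\sigma$, both sides meet $Y$. Indeed, a side contained in $C$ cannot be mapped onto the side containing $Y$, so it is mapped to itself and must be all of $C$. If $|Y|=1$, there is therefore no other split, and we are done. If $|Y|\geq 2$, deleting $C$ from any other split of $\sigma$ leaves a split of $\tau$ of the same kind, kept or swapped.

Conversely, fix $x\in C$ and let $\{A,B\}$ be a split of $\tau$. We claim that it has exactly one extension to a split of $\sigma$ in which $x$ joins $A$, and that this extension has weight $(2|A|-1)\,w_\tau(A,B)$.
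\begin{itemize}
\item If $\{A,B\}$ is kept, all of $C$ must go with $x$, so the extension is $\{A\cup C,B\}$. Since $C$ is a longest cycle of $\sigma|_{A\cup C}$, induction gives $r(\sigma|_{A\cup C})=(2|A|-1)\,r(\tau|_A)$.
\item If $\{A,B\}$ is swapped, all cycles of $\tau$ have even length. So does $C$, since $|C|$ is a power of $2$ and is at least as large. The elements of $C$ must alternate between the sides, so the extension adds the half $H$ of $C$ containing $x$ to $A$ and the other half to $B$. Squaring halves every cycle of $\sigma$, so $H$ is a longest cycle of $\sigma^2|_{A\cup H}$, and induction gives $r(\sigma^2|_{A\cup H})=(2|A|-1)\,r(\tau^2|_A)$.
\end{itemize}
In both cases the claim follows from \eqref{eq:root}. By symmetry, there is exactly one extension in which $x$ joins $B$, and it has weight $(2|B|-1)\,w_\tau(A,B)$. Summing over the splits of $\tau$ and using $|A|+|B|=|Y|$, we get
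\[
r(\sigma)=r(\tau)+\sum_{\{A,B\}}\bigl((2|A|-1)+(2|B|-1)\bigr)\,w_\tau(A,B)=r(\tau)+(2|Y|-2)\,r(\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
If $\lambda$ is not binary, then $r(\sigma)=0$ by Lemma~\ref{lemma}(a). Otherwise, remove the cycles of lengths $\lambda_1,\ldots,\lambda_{\ell(\lambda)-1}$ in this order. By (c), removing the cycle of length $\lambda_{i-1}$ contributes the factor $2(\lambda_i+\cdots+\lambda_{\ell(\lambda)})-1$. By (b), the cycle that remains contributes $1$.
\end{proof}

This proves Theorem~\ref{thm:main}. For tangled chains, only the exponent changes.

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
A permutation $\sigma\in\s_n$ fixes $r(\sigma)^k$ of the $k$-tuples of trees on $[n]$. By Burnside's lemma, the number of orbits is $\frac1{n!}\sum_\sigma r(\sigma)^k$. Now group the permutations by cycle type and apply Proposition~\ref{prop}.
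\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection*{Comparison with the algebraic proofs}

Equation~\eqref{eq:root} is the recurrence used in \cite{BKM} and \cite{Gessel}, written for permutations instead of cycle types. In \cite{BKM}, the full product is substituted into it. This leaves a sum of products over subsets, which is evaluated by the polynomial identity \cite[Lemma 5]{BKM}. That identity has its own inductive proof, by comparing coefficients and specializing a variable so that terms cancel. In \cite[Section 6]{Gessel}, the recurrence becomes the equation $G^2=p_2[G]-2p_1$ for a series $G$ in the power sum symmetric functions, and the product is obtained from a more general formula for all powers $G^{-\alpha}$.

In the proof above, we only compare the sum for $\sigma$ with the sum for $\sigma|_Y$. The ratio $2|Y|-2$ does not depend on the split, so it factors out and no sum is left to evaluate.

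\subsection*{Comparison with the bijective proof}

Parts (b) and (c) of Lemma~\ref{lemma} are the numerical content of \cite[Theorem 1]{Fusy}, and our proof of (b) is essentially the one given there. For (c), Fusy constructs a bijection with the trees fixed by $\sigma|_Y$ that have one of their $2|Y|-1$ edges marked, counting an extra edge above the root. This requires the lengths of the orbits on edges, the structure of the maximal subtrees with all leaves in $C$, a pruning map, a grafting map, and the fact that the two maps are inverse to each other.

Our induction replaces these steps by the extension of a two-part set partition from $Y$ to $X$. After \eqref{eq:root}, the proof of (c) does not mention trees at all. Fusy's explicit bijection does give more than the count, namely a linear-time sampler for the trees fixed by a permutation.

\end{document}
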